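\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\q{\mathfrak{q}}
\def\bF{\mathbf{F}}
\def\bA{\mathbf{A}}
\def\ba{\mathbf{a}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the flux criterion]{A short proof of the flux
criterion for strong diamagnetism, and the Little--Parks effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A radial magnetic field in the disc, or in its complement, may have a Neumann
ground state energy that oscillates at arbitrarily large field strengths.
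Fournais and Persson Sundqvist found the flux threshold for this to happen by
expanding the energy to three terms. We prove their theorem from the leading
term alone. The rescaled band functions are holomorphic and uniformly bounded,
so their derivatives converge, and Taylor's formula then gives the threshold.
The two domains are handled at once, without Agmon estimates or corrected
quasimodes. Continuity of the field at the boundary replaces five derivatives.
We also deduce the Little--Parks effect for the Ginzburg--Landau functional in
a thin annulus and in the disc.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
A strong magnetic field destroys superconductivity, but the experiment of
Little and Parks~\cite{LiPa} shows that the transition need not be monotone.
The linear counterpart of this question is whether the ground state energy
$\lambda(B)$ of a magnetic Neumann Laplacian increases with the field strength
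$B$ when $B$ is large. This is known as strong diamagnetism.

For a uniform field in a smooth, bounded, simply connected domain, Fournais
and Helffer proved that it does. Outside the case of the disc they were able
to differentiate the leading term of $\lambda(B)$~\cite{FH07}. For the disc
they needed three terms~\cite{FH06}, refining~\cite{BPT}. Fournais and Persson
Sundqvist~\cite{FPS} carried the three-term expansion over to non-uniform
radial fields, and discovered that monotonicity is lost when the flux exceeds
an explicit threshold. Expansions of this type are also used for Robin
conditions~\cite{KS} and for exterior problems with an additional
flux~\cite{HKN}. For the uniform field in the disc, the derivatives of
$\lambda$ at the crossings of angular momenta are studied in~\cite{HL}, and
monotonicity for all $B>0$ was recently proved in~\cite{LS}. These two works
use exact formulas that are particular to the uniform field.

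The purpose of this paper is to show that the threshold of~\cite{FPS} is
already determined by leading order information.

\subsection{Ginzburg--Landau theory}
Let $D$ be the unit disc, and let $\Omega$ be $D$ or an annulus
$\{R<|x|<1\}$. Given $\kappa,\sigma>0$ and a field profile $\beta\in L^2(D)$,
the energy of $(\psi,\bA)\in H^1(\Omega)\times H^1(D,\R^2)$ is
\begin{align*}
\cG_{\kappa,\sigma}(\psi,\bA)
&=\int_\Omega |(-i\nabla+\kappa\sigma\bA)\psi|^2-\kappa^2|\psi|^2
+\frac{\kappa^2}{2}|\psi|^4\,dx\\
&\quad+(\kappa\sigma)^2\int_D|\curl\bA-\beta|^2\,dx.
\end{align*}
Minimizers exist by the direct method. We write $\cN(\kappa)$ for the set of
$\sigma>0$ for which some minimizer has $\psi\not\equiv0$.

\subsection{Oscillations in the third critical field}
The following two statements give Theorems~1.1 and~1.4 of~\cite{FPS}. (We use
the numbering of the arXiv version.)

\begin{thm}\label{thm:annulus}
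Let $\Omega=\{R<|x|<1\}$ and $\beta\equiv1$. If $R$ is close enough to $1$,
then $\cN(R/2)$ is not an interval.
\end{thm}

\begin{thm}\label{thm:disc}
Let $\Omega=D$ and $\beta(x)=\delta+(1-|x|)^2$, with $\delta>0$ small enough.
Then there are arbitrarily large $\kappa$ for which $\cN(\kappa)$ is not an
interval.
\end{thm}

\subsection{Lack of strong diamagnetism}
Now let $\Omega$ be $D$ or $\R^2\setminus\overline D$. The constants
$\Theta_0$, $\xi_0$ and
\[
\gamma:=\xi_0\,\varphi_{\xi_0}(0)^2>0
\]
belong to the de~Gennes operator, see Appendix~\ref{sec:dG}.

\begin{assump}\label{ass}
The field $\beta(x)=\tilde\beta(|x|)\geq0$ is integrable on $D$ and bounded on
bounded subsets of $\Omega$. It has a limit $\delta>0$ as $|x|\to1$ in
$\Omega$, and
\[
\beta_0:=\inf_\Omega\beta>\Theta_0\delta.
\]
\end{assump}

Let $\Phi=\int_0^1\tilde\beta(r)r\,dr$ be the flux through $D$ divided by
$2\pi$. Let $\lambda(B)$ be the bottom of the spectrum of the Neumann
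realization of $(-i\nabla+B\bF)^2$ in $L^2(\Omega)$, where $\curl\bF=\beta$
(see Section~\ref{sec:prel}). The main theorem is the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be the unit disc or its complement, and let $\beta$ satisfy
Assumption~\ref{ass}.
\begin{enumerate}
\item If $\Phi>\Theta_0\delta/\gamma$, then every half-line $(B_0,\infty)$
contains points $B_1<B_2$ with $\lambda(B_1)>\lambda(B_2)$.
\item If $\Phi<\Theta_0\delta/\gamma$, then $\lambda$ is strictly increasing
on some half-line $[B_0,\infty)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.8]{FPS}, where it is also assumed that $\tilde\beta$
is $C^5$ near $r=1$ and that $\tilde\beta'(1)=0$. We obtain it from a formula
for the right derivative $\lambda'_+$.

\begin{thm}\label{thm:derivative}
Under the same assumptions, $\lambda(B)=\Theta_0\delta B+o(B)$. For large $B$
the function $\lambda$ is continuous and right differentiable, and
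\begin{equation}\label{eq:liminf}
\liminf_{B\to\infty}\lambda'_+(B)=\Theta_0\delta-\gamma\Phi.
\end{equation}
\end{thm}

The idea is as follows. If $\lambda_m(B)$ is the lowest energy with angular
momentum $m$, and $m$ is the angular momentum of a ground state, then
\begin{equation}\label{eq:key}
\lambda_m'(B)=\Theta_0\delta-\gamma\Phi
+\Phi\bigl(\lambda_{m-1}(B)-\lambda_m(B)\bigr)+o(1).
\end{equation}
The difference on the right is non-negative, and it vanishes when the ground
state passes from $m-1$ to $m$. To prove~\eqref{eq:key} we only need the limits
of two derivatives of a band function, and these come from Montel's theorem.

\begin{remark}
The tools are classical. Lemma~\ref{lem:leading} is a one-dimensional form of
the localization argument in~\cite{LuPan,HM}. Proposition~\ref{prop:smooth}
rests on Kato's perturbation theory~\cite[Chapter~VII]{Kato}; holomorphic
extensions of the de~Gennes function itself are studied in~\cite{BHR}. The aim
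of avoiding a full expansion goes back to~\cite{FH07}. What we add is the
normal family argument and its use, through~\eqref{eq:key}, in place of the
expansion.
\end{remark}

\begin{remark}
We do not reprove the three-term expansions of~\cite{FPS} or its results on
the whole plane. As in~\cite{FPS}, the case $\Phi=\Theta_0\delta/\gamma$ is
left undecided.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prel} reduces both domains to one family of forms on the
half-line, whose lowest energy is studied in Section~\ref{sec:band}.
Theorems~\ref{thm:derivative} and~\ref{thm:main} are proved in
Section~\ref{sec:mono}. Section~\ref{sec:GL}, which is not needed for the main
theorem, contains the proofs of Theorems~\ref{thm:annulus} and~\ref{thm:disc}.

\section{Preliminaries}\label{sec:prel}

\subsection{Definition of the operator}
In polar coordinates $(r,\theta)$ we take
\[
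\bF=\frac{f(r)}{r}(-\sin\theta,\cos\theta),\qquad
f(r)=\int_0^r\tilde\beta(s)s\,ds.
\]
The Neumann operator is the one associated with the form
$\int_\Omega|(-i\nabla+B\bF)\psi|^2\,dx$ on its maximal domain in
$L^2(\Omega)$. Since $\bF$ is bounded on bounded subsets of $\Omega$ and a
point has zero capacity, the smooth functions with compact support in
$\overline\Omega\setminus\{0\}$ are a form core.

Replacing $(\beta,B)$ by $(\beta/\delta,\delta B)$ leaves the operator
unchanged and turns $\Phi$ into $\Phi/\delta$. In
Sections~\ref{sec:prel}--\ref{sec:mono} we may therefore assume that
\[
\delta=1,\qquad \Theta_0<\beta_0\leq1.
\]

\subsection{Fourier decomposition}
Expanding in the modes $u(r)e^{-im\theta}$ gives
$\lambda(B)=\inf_{m\in\Z}\lambda_m(B)$, where
\begin{equation}\label{eq:fiber}
\lambda_m(B)=\inf_u
\frac{\int\bigl(|u'|^2+r^{-2}(Bf(r)-m)^2|u|^2\bigr)r\,dr}{\int|u|^2r\,dr}.
\end{equation}
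For any $h>0$ we substitute $r=e^{\pm ht}$, $t\geq0$. Here and below, the upper
sign refers to the complement of the disc and the lower sign to the disc. Then
$f(r)=\Phi\pm hg_h(t)$, with
\[
w_h(t)=e^{\pm2ht},\qquad
g_h(t)=\int_0^t\tilde\beta(e^{\pm h\tau})\,w_h(\tau)\,d\tau.
\]
Put $w_0=1$ and $g_0(t)=t$. Assumption~\ref{ass} gives
\begin{equation}\label{eq:coeff}
g_h'\geq\beta_0w_h,\qquad\text{and}\qquad
(g_h,w_h)\to(g_0,w_0)\ \text{ locally uniformly as }h\to0.
\end{equation}
Let $\cD$ be the space of compactly supported Lipschitz functions on
$[0,\infty)$. For $h\geq0$, $\xi\in\R$ and $b>0$, set
\[
\q_{h,\xi,b}[u]=\int_0^\infty|u'|^2+(bg_h-\xi)^2|u|^2\,dt,\qquad
\|u\|_h^2=\int_0^\infty|u|^2w_h\,dt,
\]
and define the band function
\[
e_h(\xi,b)=\inf_{u\in\cD\setminus\{0\}}\frac{\q_{h,\xi,b}[u]}{\|u\|_h^2}.
\]
The substitution turns~\eqref{eq:fiber} into the exact formula
\begin{equation}\label{eq:scaling}
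\lambda_m(B)=h^{-2}e_h\bigl(\pm h(m-\Phi B),\,h^2B\bigr)
\qquad\text{for every }h>0.
\end{equation}
By scaling, $e_0(\xi,b)=b\,\mu(\xi/\sqrt b)$, where $\mu$ is the de~Gennes
function. So at the point $z_0:=(\xi_0,1)$ we have, by Appendix~\ref{sec:dG},
\begin{equation}\label{eq:model}
e_0(z_0)=\Theta_0,\qquad \partial_be_0(z_0)=\Theta_0,\qquad
\partial_\xi^2e_0(z_0)=2\gamma.
\end{equation}

\section{The analysis of the band function}\label{sec:band}

\subsection{The leading order}

\begin{lemma}\label{lem:dirichlet}
If $u\in\cD$ and $u(0)=0$, then $\q_{h,\xi,b}[u]\geq b\beta_0\|u\|_h^2$.
\end{lemma}

\begin{proof}
With $W=bg_h-\xi$, an integration by parts gives
\[
0\leq\int_0^\infty|u'+Wu|^2\,dt=\q_{h,\xi,b}[u]-\int_0^\infty W'|u|^2\,dt,
\]
and $W'\geq b\beta_0w_h$ by~\eqref{eq:coeff}.
\end{proof}

\begin{lemma}\label{lem:leading}
Fix $b>0$. As $h\to0$,
\begin{equation}\label{eq:lower}
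e_h(\xi,b)\geq\min\bigl(e_0(\xi,b),b\beta_0\bigr)-o(1)
\qquad\text{uniformly in }\xi\in\R.
\end{equation}
Moreover, $e_h(\xi,b)\to e_0(\xi,b)$ whenever $e_0(\xi,b)<b\beta_0$.
\end{lemma}

\begin{proof}
Write $\q_h=\q_{h,\xi,b}$, and let $M\in[0,b\beta_0]$ be the minimum
in~\eqref{eq:lower}. Fix $\ell>0$ and put $\alpha(t)=\frac\pi2\min(t/\ell,1)$.
For $u\in\cD$ let $u_1=u\cos\alpha$ and $u_2=u\sin\alpha$. Then
\[
\q_h[u]=\q_h[u_1]+\q_h[u_2]-\frac{\pi^2}{4\ell^2}\int_0^\ell|u|^2\,dt,\qquad
\|u\|_h^2=\|u_1\|_h^2+\|u_2\|_h^2.
\]
Lemma~\ref{lem:dirichlet} gives $\q_h[u_2]\geq M\|u_2\|_h^2$. Since $u_1$ is
supported in $[0,\ell]$, the triangle inequality and~\eqref{eq:coeff} give
\[
\q_h[u_1]^{1/2}\geq\q_0[u_1]^{1/2}-b\sup_{[0,\ell]}|g_h-g_0|\,\|u_1\|_0
\geq\bigl(M^{1/2}-o(1)\bigr)\|u_1\|_h,
\]
uniformly in $u$ and $\xi$. Hence $e_h(\xi,b)\geq M-\pi^2/(4\ell^2)-o(1)$.
As $\ell$ is arbitrary, \eqref{eq:lower} follows.

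For fixed $u\in\cD$ and $\xi$, \eqref{eq:coeff} shows that
$\q_h[u]\to\q_0[u]$ and $\|u\|_h\to\|u\|_0$. So
$\limsup_{h\to0}e_h(\xi,b)\leq e_0(\xi,b)$, which gives the last claim.
\end{proof}

\subsection{Convergence of the derivatives}

\begin{prop}\label{prop:smooth}
There is an open neighborhood $U\subset\R^2$ of $z_0$ on which $e_h$ is real
analytic for all small $h$. As $h\to0$, $e_h\to e_0$ uniformly on $U$,
together with all derivatives.
\end{prop}

\begin{proof}
We show that the $e_h$ extend to uniformly bounded holomorphic functions of
$z=(\xi,b)$ on a fixed ball around $z_0$ in $\mathbb C^2$. Throughout, $h$ is
small and the constants are independent of $h$.

\emph{A uniform gap.} Let $L\geq0$ be the self-adjoint operator in
$L^2(w_h\,dt)$ defined by the closure of $\q_{h,z_0}$. Every two-dimensional
subspace of $\cD$ contains a non-zero function vanishing at $0$. By
Lemma~\ref{lem:dirichlet}, the second min-max value of $L$ is thus at least
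$\beta_0$. The first is $e_h(z_0)$, which tends to $\Theta_0<\beta_0$ by
Lemma~\ref{lem:leading}. So $e_h(z_0)$ is a simple eigenvalue, and the rest of
the spectrum lies in $[\beta_0,\infty)$.

\emph{A uniform bound on the perturbation.} Let $W=g_h-\xi_0$. Since $g_h$ is
increasing and $\xi_0<1$, \eqref{eq:coeff} gives $W\geq1$ on $[3,\infty)$ and
$w_h\geq1/2$ on $[0,3]$. Thus $1\leq W^2+2w_h$ everywhere. As
$bg_h-\xi=bW+(b\xi_0-\xi)$, it follows that for complex $z$ with
$|z-z_0|\leq1$,
\[
\bigl|(bg_h-\xi)^2-W^2\bigr|\leq C|z-z_0|\,(W^2+w_h).
\]
Put $S=(L+1)^{-1/2}$, so that $\|S^{-1}u\|_h^2=\q_{h,z_0}[u]+\|u\|_h^2$. The
last inequality shows that
\[
\q_{h,z}[u]+\|u\|_h^2=\bigl\langle S^{-1}u,(1+K(z))S^{-1}u\bigr\rangle_h,
\qquad \|K(z)\|\leq C|z-z_0|,
\]
where $K(z)$ is a polynomial in $z$ with bounded operators as coefficients.
Therefore, on a fixed ball around $z_0$,
\[
T(z)=S(1+K(z))^{-1}S
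\]
is holomorphic and $\|T(z)-T(z_0)\|\leq2C|z-z_0|$. For real $z$, $T(z)$ is the
inverse of the operator with form $\q_{h,z}+\|\cdot\|_h^2$, so the top of its
spectrum is $\|T(z)\|=(1+e_h(z))^{-1}$.

\emph{The extension.} Let $\tau_0=(1+\Theta_0)^{-1}$,
$\tau_1=(1+\beta_0)^{-1}$ and $d=(\tau_0-\tau_1)/2>0$. The spectrum of the
self-adjoint operator $T(z_0)$ consists of a simple eigenvalue within $d/2$ of
$\tau_0$ and a subset of $[0,\tau_1]$. It thus has distance at least $d/2$
from the circle $\Gamma=\{|\zeta-\tau_0|=d\}$. Shrink the ball, independently
of $h$, so that $\|T(z)-T(z_0)\|\leq d/4$ on it. Then the projection
\[
\Pi(z)=\frac1{2\pi i}\oint_\Gamma(\zeta-T(z))^{-1}\,d\zeta
\]
is holomorphic and has rank one. So $\tau(z)=\tr\bigl(T(z)\Pi(z)\bigr)$ is
holomorphic, and it is the only point of the spectrum of $T(z)$ inside
$\Gamma$. In particular $|\tau(z)|\geq\tau_1\geq1/2$. For real $z$, the number
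$\|T(z)\|$ is within $3d/4$ of $\tau_0$, so it equals $\tau(z)$. Hence
$1/\tau-1$ is a holomorphic extension of $e_h$, bounded by $3$.

\emph{Conclusion.} Shrink the ball once more, so that $e_0(\xi,b)<b\beta_0$ at
its real points. By Montel's theorem the extensions form a normal family. By
Lemma~\ref{lem:leading}, every limit as $h\to0$ equals $e_0$ at the real
points, and this determines the limit. So the whole family converges locally
uniformly, and Cauchy's estimates give the convergence of the derivatives on a
smaller ball.
\end{proof}

\section{(Non)-monotonicity of the ground state energy}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
For large $B$ let $h=B^{-1/2}$ and $x_m=\pm h(m-\Phi B)$, so that
$\lambda_m(B)=Be_h(x_m,1)$ by~\eqref{eq:scaling}. Call $m\in\Z$ \emph{optimal}
at $B$ if $\lambda_m(B)=\lambda(B)$.

\emph{Step 1: the optimal angular momenta.} One of the $x_m$ is within $h$ of
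$\xi_0$, so Proposition~\ref{prop:smooth} gives
$\lambda(B)\leq(\Theta_0+o(1))B$. The reverse inequality follows
from~\eqref{eq:lower}. For each $\eta>0$ we have
$\inf_{|\xi-\xi_0|\geq\eta}\mu(\xi)>\Theta_0$, so~\eqref{eq:lower} also gives
$c>0$ such that, for large $B$,
\[
\lambda_m(B)\geq(\Theta_0+c)B\qquad\text{if }|x_m-\xi_0|\geq\eta.
\]
Hence optimal $m$ exist, and all of them satisfy
\begin{equation}\label{eq:window}
x_m=\xi_0+o(1).
\end{equation}
Fix $\eta$ with $[\xi_0-2\eta,\xi_0+2\eta]\times\{1\}\subset U$. If $B'$ is
close to a given large $B$, then the $m$ that are optimal at $B'$ lie in the
finite set $\{m:|x_m-\xi_0|\leq2\eta\}$. The corresponding $\lambda_m$ are
analytic near $B$, by~\eqref{eq:scaling} with $h$ held fixed. So $\lambda$ is
locally the minimum of finitely many analytic functions. In particular it is
continuous, and
\begin{equation}\label{eq:right}
\lambda'_+(B)=\min\{\lambda_m'(B): m\text{ is optimal at }B\}.
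\end{equation}

\emph{Step 2: the identity~\eqref{eq:key}.} Let $m$ be optimal. We
differentiate~\eqref{eq:scaling} in $B$ with $h$ held fixed, and we apply
Taylor's formula to $e_h(\cdot,1)$ at $x_{m-1}=x_m\mp h$. This gives
\begin{align*}
\lambda_m'(B)&=\mp\Phi h^{-1}\partial_\xi e_h(x_m,1)+\partial_be_h(x_m,1),\\
\lambda_{m-1}(B)-\lambda_m(B)&=\mp h^{-1}\partial_\xi e_h(x_m,1)
+\tfrac12\partial_\xi^2e_h(\tilde x,1),
\end{align*}
for some $\tilde x$ between $x_{m-1}$ and $x_m$. By~\eqref{eq:window},
Proposition~\ref{prop:smooth} and~\eqref{eq:model}, the last terms on the two
lines tend to $\Theta_0$ and $\gamma$. Subtracting $\Phi$ times the second line
from the first, we get~\eqref{eq:key}. Since
$\lambda_{m-1}(B)\geq\lambda_m(B)$ and $\Phi\geq0$, \eqref{eq:right} yields
\[
\lambda'_+(B)\geq\Theta_0-\gamma\Phi-o(1).
\]

\emph{Step 3: the bound is attained.} If $\Phi=0$, this is immediate
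from~\eqref{eq:key}. If $\Phi>0$, the optimal $m$ tend to infinity with $B$,
by~\eqref{eq:window}. Were the optimal $m$ unique for all large $B$, it would
be locally constant by Step~1, hence constant. So there are arbitrarily large
$B$ with two optimal integers. They are consecutive, because
Proposition~\ref{prop:smooth} and~\eqref{eq:model} make $e_h(\cdot,1)$ strictly
convex on a fixed neighborhood of $\xi_0$. Call them $m-1$ and $m$. At such
$B$, \eqref{eq:right} and~\eqref{eq:key} give
\[
\lambda'_+(B)\leq\lambda_m'(B)=\Theta_0-\gamma\Phi+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (1), \eqref{eq:liminf} gives arbitrarily large $B_1$ with
$\lambda'_+(B_1)<0$, and we take $B_2$ slightly larger than $B_1$. In case
(2), $\lambda$ is continuous with positive right derivative on a half-line,
so it is strictly increasing there.
\end{proof}

\section{Application to the Ginzburg--Landau functional}\label{sec:GL}

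In this section $\Omega$ is either $D$, with $\beta$ as in
Assumption~\ref{ass}, or the annulus $\{R<|x|<1\}$, with $\beta\equiv1$. We
define $\bF$ and $\lambda(B)$ as in Section~\ref{sec:prel}, and write
$\|\cdot\|_p$ for $L^p$ norms. The constant trial function gives
\begin{equation}\label{eq:small}
\lambda(B)\leq\|\bF\|_\infty^2B^2.
\end{equation}

We use two standard facts (see~\cite{FHbook}). First, after a gauge
transformation, any $\bA\in H^1(D,\R^2)$ has the form $\bF+\ba$ with
\begin{equation}\label{eq:gauge}
\|\ba\|_{L^4(D)}\leq C_0\|\curl\ba\|_{L^2(D)},
\end{equation}
where $C_0$ is an absolute constant. Indeed, one takes $\ba=\nabla^\perp v$,
where $v\in H^2(D)\cap H^1_0(D)$ solves $\Delta v=\curl\bA-\beta$. Second,
\begin{equation}\label{eq:AHS}
\int_D|(-i\nabla+\bA)\phi|^2\,dx\geq\int_D(\curl\bA)|\phi|^2\,dx
\qquad\text{for }\phi\in H^1_0(D).
\end{equation}

Results like the next one are due to Fournais and Helffer for large
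$\kappa$~\cite{FH06,FHbook}, and to Helffer and Kachmar for thin
domains~\cite{HK}. We include a proof, which follows the strategy
of~\cite{FH06}.

\begin{prop}\label{prop:GL}
The identity $\cN(\kappa)=\{\sigma>0:\lambda(\kappa\sigma)<\kappa^2\}$ holds
in the annulus for all $\kappa>0$, if $R$ is close enough to $1$. In the disc
it holds for all large $\kappa$.
\end{prop}

\begin{proof}
Let $B=\kappa\sigma$. If $\lambda(B)<\kappa^2$, then a small multiple $\psi$ of
a ground state has $\cG_{\kappa,\sigma}(\psi,\bF)<0$, so
$\sigma\in\cN(\kappa)$.

Suppose instead that $\lambda(B)\geq\kappa^2$ and that $(\psi,\bF+\ba)$ is a
minimizer with $\psi\not\equiv0$, in the gauge~\eqref{eq:gauge}. Put
\[
X=\|(-i\nabla+B\bF+B\ba)\psi\|_2,\quad Y=B\|\curl\ba\|_{L^2(D)},\quad
Z=\|\psi\|_4^2,\quad N=\|\psi\|_2^2.
\]
The minimal energy is at most $\cG_{\kappa,\sigma}(0,\bF)=0$, that is,
\begin{equation}\label{eq:energy}
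X^2+Y^2+\tfrac12\kappa^2Z^2\leq\kappa^2N.
\end{equation}
By H\"older's inequality, \eqref{eq:gauge} and~\eqref{eq:energy},
\begin{align*}
\kappa^2N&\leq\|(-i\nabla+B\bF)\psi\|_2^2\leq(X+C_0YZ^{1/2})^2\\
&\leq(X^2+Y^2)(1+C_0^2Z)
\leq\kappa^2N-\tfrac12\kappa^2Z^2+\kappa^2C_0^2NZ.
\end{align*}
Thus $Z\leq2C_0^2N$, and for every measurable $E\subset\Omega$,
\begin{equation}\label{eq:spread}
\int_E|\psi|^2\,dx\leq|E|^{1/2}Z\leq2C_0^2|E|^{1/2}N.
\end{equation}
In an annulus with $2C_0^2|\Omega|^{1/2}<1$, the choice $E=\Omega$ gives a
contradiction.

In the disc, fix $\eta>0$ with $(1-\eta)\beta_0>\Theta_0\delta$. Fix
$\chi\in C_0^\infty(D)$ with $0\leq\chi\leq1$ and
$2C_0^2|\{x\in D:\chi(x)\neq1\}|^{1/2}\leq\eta$. Then
$\|\chi\psi\|_2^2\geq(1-\eta)N$ by~\eqref{eq:spread}. From~\eqref{eq:energy}
we have $X^2\leq\kappa^2N$ and $YZ\leq\kappa N$. So~\eqref{eq:AHS}, applied to
$\chi\psi$ and the potential $B\bF+B\ba$, gives
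\[
(\kappa+\|\nabla\chi\|_\infty)^2N\geq B\beta_0\|\chi\psi\|_2^2-YZ
\geq\bigl((1-\eta)\beta_0B-\kappa\bigr)N.
\]
If this happened along a sequence $\kappa\to\infty$, then $B\to\infty$
by~\eqref{eq:small}, and Theorem~\ref{thm:derivative} would give
\[
(1-\eta)\beta_0B\leq(1+o(1))\kappa^2\leq(1+o(1))\lambda(B)
=(\Theta_0\delta+o(1))B.
\]
This contradicts the choice of $\eta$.
\end{proof}

Whenever Proposition~\ref{prop:GL} applies, $\cN(\kappa)$ contains all small
$\sigma>0$, by~\eqref{eq:small}. It is therefore not an interval if there are
$0<B_1<B_2$ with
\begin{equation}\label{eq:dip}
\lambda(B_1)\geq\kappa^2>\lambda(B_2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
The potential in~\eqref{eq:fiber} is $r^{-2}(Br^2/2-m)^2$, with $R<r<1$. For
$B=1$ it is at least $R^2/4$, for every $m\in\Z$. For $B=2$ and $m=1$ it is at
most $(1/R-R)^2$, which is less than $R^2/4$ when $R^2>2/3$. Using a constant
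trial function $u$ in the second case, we get~\eqref{eq:dip} with $B_1=1$,
$B_2=2$ and $\kappa=R/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Here $\beta_0=\delta$ and $\Phi=\delta/2+1/12$, so Theorem~\ref{thm:main}(1)
applies for small $\delta$. With $B_1<B_2$ from that theorem,
\eqref{eq:dip} holds for $\kappa=\lambda(B_1)^{1/2}$. This $\kappa$ tends to
infinity with $B_1$, by Theorem~\ref{thm:derivative}.
\end{proof}

\appendix

\section{The de Gennes operator}\label{sec:dG}

Let $\mu(\xi)$ be the lowest eigenvalue of $-d^2/dt^2+(t-\xi)^2$ in
$L^2((0,\infty))$ with a Neumann condition at $0$, and let $\varphi_\xi$ be the
positive normalized eigenfunction. We use the following classical facts,
see~\cite{DH} and~\cite[Section~3.2]{FHbook}. The function $\mu$ is real
analytic. There is a point $\xi_0\in(0,1)$ such that $\mu$ is strictly
decreasing on $(-\infty,\xi_0]$ and strictly increasing on $[\xi_0,\infty)$.
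At this point,
\[
\Theta_0:=\mu(\xi_0)=\xi_0^2,\qquad \mu'(\xi_0)=0,\qquad
\mu''(\xi_0)=2\xi_0\varphi_{\xi_0}(0)^2=2\gamma>0.
\]

\begin{thebibliography}{99}

\bibitem{BPT} P.~Bauman, D.~Phillips and Q.~Tang, \emph{Stable nucleation for
the Ginzburg--Landau system with an applied magnetic field}, Arch. Rational
Mech. Anal. \textbf{142} (1998), 1--43.

\bibitem{BHR} V.~Bonnaillie-No\"el, F.~H\'erau and N.~Raymond,
\emph{Holomorphic extension of the de Gennes function}, arXiv:1612.04148.

\bibitem{DH} M.~Dauge and B.~Helffer, \emph{Eigenvalues variation. I. Neumann
problem for Sturm--Liouville operators}, J. Differential Equations
\textbf{104} (1993), 243--262.

\bibitem{FH06} S.~Fournais and B.~Helffer, \emph{On the third critical field
in Ginzburg--Landau theory}, Comm. Math. Phys. \textbf{266} (2006), 153--196.

\bibitem{FH07} S.~Fournais and B.~Helffer, \emph{Strong diamagnetism for
general domains and applications}, Ann. Inst. Fourier \textbf{57} (2007),
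2389--2400.

\bibitem{FHbook} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface
Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem{FPS} S.~Fournais and M.~Persson Sundqvist, \emph{Lack of diamagnetism
and the Little--Parks effect}, Comm. Math. Phys. \textbf{337} (2015),
191--224; arXiv:1405.4690.

\bibitem{HK} B.~Helffer and A.~Kachmar, \emph{Thin domain limit and
counterexamples to strong diamagnetism}, arXiv:1905.06152.

\bibitem{HKN} B.~Helffer, A.~Kachmar and F.~Nicoleau, \emph{Flux effects on
magnetic Laplace and Steklov eigenvalues in the exterior of a disk},
arXiv:2508.18119.

\bibitem{HL} B.~Helffer and C.~L\'ena, \emph{Eigenvalues of the Neumann
magnetic Laplacian in the unit disk}, arXiv:2411.11721.

\bibitem{HM} B.~Helffer and A.~Morame, \emph{Magnetic bottles in connection
with superconductivity}, J. Funct. Anal. \textbf{185} (2001), 604--680.

\bibitem{KS} A.~Kachmar and M.~P.~Sundqvist, \emph{Counterexample to strong
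diamagnetism for the magnetic Robin Laplacian}, arXiv:1910.12499.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, Berlin, 1976.

\bibitem{LS} C.~L\'ena and M.~Sundqvist, \emph{Monotonicity and the de Gennes
bound for the magnetic Neumann Laplacian in the disk}, arXiv:2609.08774.

\bibitem{LiPa} W.~A.~Little and R.~D.~Parks, \emph{Observation of quantum
periodicity in the transition temperature of a superconducting cylinder},
Phys. Rev. Lett. \textbf{9} (1962), 9--12.

\bibitem{LuPan} K.~Lu and X.-B.~Pan, \emph{Eigenvalue problems of
Ginzburg--Landau operator in bounded domains}, J. Math. Phys. \textbf{40}
(1999), 2647--2670.

\end{thebibliography}

\end{document}
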